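\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bD}{\overline{\Delta}}

\begin{document}

\title[Eigenvalue estimate for closed $f$-minimal hypersurfaces]{A short proof of the eigenvalue estimate for closed $f$-minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete manifold whose Bakry-\'Emery Ricci curvature is at least $k>0$. Cheng, Mejia and Zhou showed that the first eigenvalue of the weighted Laplacian on a closed embedded $f$-minimal hypersurface is at least $k/2$, provided the hypersurface lies in a bounded domain with convex boundary. We prove this estimate by completing a square in the integrated Bochner formula on $M$. The proof uses no Reilly formula, no boundary value problem and no topology of $M$, and it does not need the convex domain. The compactness theorems for closed $f$-minimal surfaces follow, also without convexity.
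\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth function on a Riemannian manifold $(M^{n+1},\bar g)$. A hypersurface $\Sigma\subset M$ with unit normal $\nu$ and mean curvature $H$ is called $f$-minimal when
\[
H=\langle\bn f,\nu\rangle .
\]
Constant $f$ gives the minimal hypersurfaces, and $f=|x|^2/4$ on $\mathbb R^{n+1}$ gives the self-shrinkers of mean curvature flow. In this setting the Laplacian of $\Sigma$ is replaced by $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$, and the Ricci curvature of $M$ by the Bakry-\'Emery tensor $\Ric_f=\Ric+\bn^2f$. In the second example $\Ric_f=\frac12\bar g$, so a positive lower bound on $\Ric_f$ does not force $M$ to be compact.

We are concerned with the first nonzero eigenvalue $\lambda_1(\Delta_f)$ of a closed embedded $f$-minimal hypersurface when $\Ric_f\ge k>0$. For constant $f$ and simply connected $M$, the bound $\lambda_1\ge k/2$ was found by Choi-Wang \cite{CW} in 1983. Choi-Schoen \cite{CS} removed the assumption on the fundamental group and used the bound to prove their compactness theorem. Ma-Du \cite{MD} and Li-Wei \cite{LW} treated general $f$ on compact $M$, and Ding-Xin \cite{DX} treated closed self-shrinkers. Cheng-Mejia-Zhou \cite[Theorem 2]{CMZ} then proved the bound for complete noncompact $M$, assuming that $\Sigma$ lies in a bounded domain with convex boundary. We give a new proof of their theorem, in the following stronger form.

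\begin{theorem}\label{main}
Let $(M^{n+1},\bar g,e^{-f}d\mu)$ be a complete smooth metric measure space with $\Ric_f\ge k$ for a constant $k>0$. Then every closed embedded $f$-minimal hypersurface $\Sigma\subset M$ satisfies
\[
\lambda_1(\Delta_f)\ge\frac k2 .
\]
\end{theorem}

All earlier proofs that we know follow the plan of Choi-Wang. In \cite{CMZ}, one shows that $\pi_1(M)$ is finite and that the lift of $\Sigma$ is connected and separates the universal cover. One then extends an eigenfunction $f$-harmonically to one side, by a Dirichlet or a mixed problem according to the sign of a second fundamental form term, and applies Reilly's formula \cite{R}.

The closest later works are those of Brendle-Tsiamis \cite{BT} on self-shrinkers and of Conrado-Zhou \cite{CZ}, who simplified the argument of \cite{BT} and carried it over to a class of Ricci shrinkers. They use cutoff functions instead of a convex domain, and they allow noncompact $\Sigma$, which we do not consider. They still need separation, harmonic extensions to both sides, regularity up to the boundary and a Reilly formula. Recent improvements of the constant in the round sphere, such as \cite{DSS,Z}, also start from Reilly's formula.

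Our proof does not cut $M$ along $\Sigma$. Its estimates involve only smooth compactly supported functions on $M$, and it rests on two textbook facts: the Bochner formula, and the essential self-adjointness of the ambient weighted Laplacian $\bD_f$. The idea is that along $\Sigma$ the difference $\bD_fu-\Delta_fu$ is a single entry of the Hessian of $u$, while for $\lambda<k/2$ the $L^2$ norm of $(\bD_f+\lambda)u$ dominates that of the whole Hessian. Comparing an operator with the Laplacian through an $L^2$ Hessian bound with constant one is the method of Cordes \cite{Co} and Talenti \cite{T} for equations in nondivergence form. We have not seen it applied to this problem.

Theorem \ref{main} also frees the compactness theorems \cite[Theorems 3 and 4]{CMZ} from their convexity assumptions.

\begin{theorem}\label{compact}
Let $M$ be as in Theorem \ref{main}, with $\dim M=3$. Fix $g\ge0$, a compact set $K\subset M$ and $D>0$. The closed embedded $f$-minimal surfaces of genus at most $g$ that lie in $K$ form a compact set in the $C^m$ topology, for every $m\ge2$. So do those of genus at most $g$ and diameter at most $D$.
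\end{theorem}

The passage from Theorem \ref{main} to Theorem \ref{compact} is the argument of Choi-Schoen, as adapted in \cite{CMZ}, and we claim nothing new in it.

The paper is arranged as follows. Section \ref{notation} fixes notation and Section \ref{facts} states the standard facts that we use. Theorem \ref{main} is proved in Section \ref{eigenvalue} and Theorem \ref{compact} in Section \ref{compactness}. The Appendix recalls the proofs of the standard facts.

\section{Definitions and notation}\label{notation}

The manifold $M$ is connected and, except in Remark \ref{boundary}, has no boundary. Barred symbols refer to $M$; thus $\bD_f=\bD-\langle\bn f,\bn\cdot\rangle$. Riemannian volume elements are omitted from integrals. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(M,e^{-f}d\mu)$, and put
\[
\|u\|_1^2=\|u\|^2+\|\bn u\|^2 .
\]

Let $S\subset M$ be a hypersurface with a local unit normal $\nu$. Its second fundamental form, mean curvature and weighted mean curvature are
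\[
A(X,Y)=\langle\bn_X\nu,Y\rangle,\qquad H=\operatorname{tr}A,\qquad H_f^S=H-\langle\bn f,\nu\rangle .
\]
So $S$ is $f$-minimal exactly when $H_f^S=0$. Let $\Delta_f^S$ be the weighted Laplacian of $S$; we drop the superscript for $S=\Sigma$. If $S$ is closed, $\Delta^S_f$ is symmetric with respect to the weight $e^{-f}$, and $\lambda_1(\Delta^S_f)$ is the least positive eigenvalue of $-\Delta^S_f$.

For $u\in C^\infty(M)$ set $u_\nu=\langle\bn u,\nu\rangle$ and $u_{\nu\nu}=\bn^2u(\nu,\nu)$. On vectors tangent to $S$ we have $\bn^2u=\nabla^2u+u_\nu A$. Taking the trace and subtracting $\langle\bn f,\bn u\rangle$ gives
\begin{equation}\label{split}
\bD_fu-u_{\nu\nu}=\Delta_f^Su+H_f^S\,u_\nu\qquad\text{on }S .
\end{equation}

\section{Standard facts on the weighted Laplacian and $f$-minimal hypersurfaces}\label{facts}

The first two propositions can be found in \cite{BGL}.

\begin{prop}[Bochner formula]\label{bochner}
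For $u\in C_c^\infty(M)$,
\[
\|\bD_fu\|^2=\|\bn^2u\|^2+\int_M\Ric_f(\bn u,\bn u)\,e^{-f}.
\]
\end{prop}

\begin{prop}\label{selfadjoint}
If $M$ is complete, then $\bD_f$ is essentially self-adjoint on $C_c^\infty(M)$. That is, if $v\in L^2$ and the distribution $\bD_fv$ lies in $L^2$, then there are $u_j\in C_c^\infty(M)$ with $u_j\to v$ and $\bD_fu_j\to\bD_fv$ in $L^2$.
\end{prop}

The third is the weighted form of Frankel's theorem, due to Wei-Wylie \cite{WW}. It is not used in Section \ref{eigenvalue}. It shows that $0$ is a simple eigenvalue of $\Sigma$, so that $\lambda_1(\Delta_f)$ is also the infimum of the Rayleigh quotient over functions of weighted mean zero.

\begin{prop}\label{frankel}
If $M$ is complete and $\Ric_f>0$, then no two closed embedded $f$-minimal hypersurfaces are disjoint. In particular, each one is connected.
\end{prop}

\section{The lower bound for $\lambda_1(\Delta_f)$}\label{eigenvalue}

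\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that $\Delta_fh+\lambda h=0$ on $\Sigma$, with $h\not\equiv0$ and $0<\lambda<k/2$. Extend $h$ in any way to a function $h\in C_c^\infty(M)$, and put
\[
L=\bD_f+\lambda,\qquad c=\min\{k-2\lambda,\lambda^2\}>0 .
\]
Below, $u\in C_c^\infty(M)$, the number $\epsilon>0$ is small, and $C$ denotes constants independent of $u$ and $\epsilon$.

\smallskip
\emph{Step 1: an estimate on $M$.} By Proposition \ref{bochner},
\begin{equation}\label{coercive}
\|Lu\|^2=\|\bD_fu\|^2-2\lambda\|\bn u\|^2+\lambda^2\|u\|^2
\ \ge\ \|\bn^2u\|^2+c\|u\|_1^2 .
\end{equation}
It follows that $L(C_c^\infty(M))$ is dense in $L^2$. Indeed, if $v\in L^2$ is orthogonal to this space, then $Lv=0$ as a distribution. Proposition \ref{selfadjoint} gives $u_j\to v$ with $Lu_j\to0$, and \eqref{coercive} forces $v=0$.

\smallskip
\emph{Step 2: an estimate near $\Sigma$.} Let $r=\operatorname{dist}(\cdot,\Sigma)$. As $\Sigma$ is closed and embedded, $U_\epsilon=\{r<\epsilon\}$ is a tubular neighborhood of volume at most $C\epsilon$. For $0<s<\epsilon$, the level set $S=\{r=s\}$ is a closed hypersurface with unit normal $\nu=\bn r$, and it converges smoothly to a double cover of $\Sigma$ as $s\to0$. By \eqref{split} and the symmetry of $\Delta_f^S$,
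\[
\int_Sh\,(Lu-u_{\nu\nu})\,e^{-f}
=\int_S\Big[(\Delta_f^Sh+\lambda h)\,u+H_f^S\,h\,u_\nu\Big]e^{-f}.
\]
The coefficients $\Delta_f^Sh+\lambda h$ and $H_f^S$ are smooth up to $s=0$. They vanish there, because $h|_\Sigma$ is an eigenfunction and $\Sigma$ is $f$-minimal. So both are bounded by $C\epsilon$ in absolute value. Integrating in $s$ and using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{tube}
\Big|\int_{U_\epsilon}h\,(Lu-u_{\nu\nu})\,e^{-f}\Big|
\le C\epsilon\int_{U_\epsilon}\big(|u|+|\bn u|\big)e^{-f}
\le C\epsilon^{3/2}\|u\|_1 .
\end{equation}

\smallskip
\emph{Step 3: completing the square.} Let $h_\epsilon$ equal $h$ on $U_\epsilon$ and $0$ elsewhere. By Step 1 we may choose $u$ with $\|Lu-h_\epsilon\|\le\epsilon^{3/2}$. From \eqref{coercive}, \eqref{tube} and $|\bn^2u|^2\ge u_{\nu\nu}^2$ we obtain
\begin{align*}
\epsilon^3&\ge\|Lu\|^2-2\int_{U_\epsilon}h\,Lu\,e^{-f}+\int_{U_\epsilon}h^2e^{-f}\\
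&\ge\int_{U_\epsilon}(u_{\nu\nu}-h)^2e^{-f}+c\|u\|_1^2-C\epsilon^{3/2}\|u\|_1 .
\end{align*}
Hence $\|u\|_1\le C\epsilon^{3/2}$, and so
\[
\int_{U_\epsilon}h^2e^{-f}=(h_\epsilon,h)=(h_\epsilon-Lu,h)+(u,Lh)\le C\epsilon^{3/2}.
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $2\int_\Sigma h^2e^{-f}\le0$, a contradiction.
\qed

\begin{remark}\label{boundary}
The argument also applies when $M$ is compact with convex boundary and $\Sigma$ lies in its interior. This gives \cite[Theorem 5]{CMZ} without simple connectivity. Take $h$ supported in the interior, and let $u$ range over the smooth functions satisfying the Neumann condition. The right side of Proposition \ref{bochner} gains the term $\int_{\partial M}A(\nabla u,\nabla u)e^{-f}\ge0$, so \eqref{coercive} still holds. In particular $L$ multiplies each Neumann eigenfunction by a nonzero number, and therefore has dense range. Steps 2 and 3 are unchanged.
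\end{remark}

\section{Area bound and compactness for closed $f$-minimal surfaces}\label{compactness}

In dimension three, the $f$-minimal surfaces are the minimal surfaces of the metric $\tilde g=e^{-f}\bar g$. We use three published results.

\begin{enumerate}
\item[(a)] (Morgan \cite{M}; see also \cite{WW}.) A complete manifold with $\Ric_f\ge k>0$ has finite fundamental group.
\item[(b)] (Yang-Yau \cite{YY}.) A closed connected orientable Riemannian surface of genus $g$ satisfies $\lambda_1\cdot\mathrm{Area}\le8\pi(1+g)$.
\item[(c)] (White \cite[Theorem 1.1]{W}; compare \cite{CS}.) Consider a sequence of closed embedded minimal surfaces in a compact subset of a Riemannian $3$-manifold, with bounded area and genus. A subsequence converges to a closed embedded minimal surface. On each component of the limit, the convergence is either smooth with multiplicity one, or smooth with multiplicity at least two away from a finite set.
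\end{enumerate}

\noindent\textbf{Proof of Theorem \ref{compact}.}
Let $\Sigma_i\subset K$ be closed embedded $f$-minimal surfaces of genus at most $g$. They are connected by Proposition \ref{frankel}.

Assume first that $M$ is simply connected, so that closed embedded surfaces are two-sided and orientable. The area element of $(\Sigma_i,\tilde g)$ is the weighted one, and the Dirichlet integral is conformally invariant. Comparing Rayleigh quotients, we deduce from Theorem \ref{main} and (b) that
\begin{equation}\label{area}
\lambda_1(\Sigma_i,\tilde g)\ge\kappa:=\frac k2\,e^{\min_Kf},\qquad
\mathrm{Area}(\Sigma_i,\tilde g)\le\frac{8\pi(1+g)}{\kappa}.
\end{equation}
By (c), a subsequence converges to a closed embedded $f$-minimal surface $\Sigma\subset K$, which is again connected.

Suppose that the multiplicity is at least two. A logarithmic cutoff gives a smooth function $\eta\not\equiv0$ on $\Sigma$ that vanishes near the finite exceptional set and has $\tilde g$-Rayleigh quotient less than $\kappa$. Since $\Sigma$ is two-sided, for large $i$ the surface $\Sigma_i$ contains two disjoint graphs over a neighborhood of the support of $\eta$, and they converge smoothly to that neighborhood. Lifting $\eta$ to each graph gives two functions on $\Sigma_i$ with disjoint supports and Rayleigh quotients less than $\kappa$. A nontrivial combination of them has mean zero, which contradicts \eqref{area}. So the convergence is smooth with multiplicity one, and $\Sigma$ has genus at most $g$.

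For general $M$, the universal cover has finite degree $d$ by (a). The preimage of $K$ is compact. The preimages of the $\Sigma_i$ are closed, connected by Proposition \ref{frankel}, and of bounded Euler characteristic $d\chi(\Sigma_i)$. By the first case a subsequence of them converges smoothly with multiplicity one. The limit is invariant under deck transformations, so the convergence descends to $M$.

Finally, suppose instead that each $\Sigma_i$ has intrinsic or extrinsic diameter at most $D$. By Proposition \ref{frankel} each $\Sigma_i$ meets $\Sigma_1$, so it lies in the compact set $\{\operatorname{dist}(\cdot,\Sigma_1)\le D\}$. The first assertion applies, and the diameter bound passes to the smooth limit.
\qed

\section{Appendix}

We recall the usual proofs of the propositions in Section \ref{facts}.

\medskip
\noindent\textbf{Proof of Proposition \ref{bochner}.}
Integrate the pointwise Bochner identity
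\[
\tfrac12\bD_f|\bn u|^2=|\bn^2u|^2+\langle\bn u,\bn\,\bD_fu\rangle+\Ric_f(\bn u,\bn u)
\]
against $e^{-f}$. The left side gives $0$, and the middle term on the right gives $-\|\bD_fu\|^2$.
\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{selfadjoint}.}
Since $\bD_f$ is symmetric and nonpositive, it suffices to show that $v\in L^2$ and $\bD_fv=v$ imply $v=0$ \cite[Theorem X.26]{RS}. Such a $v$ is smooth, and for compactly supported Lipschitz $\eta$, integration by parts gives
\[
\|\bn(\eta v)\|^2+\|\eta v\|^2=\|v\bn\eta\|^2 .
\]
By completeness we may let $\eta\uparrow1$ with $\sup|\bn\eta|\to0$. Thus $v=0$.
\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{frankel}.}
If two such hypersurfaces are disjoint, join them by a shortest unit speed geodesic $\gamma:[0,\ell]\to M$. At both ends $\gamma'$ is a unit normal, and the corresponding mean curvature is $(f\circ\gamma)'$. Summing the second variation of length over a parallel orthonormal frame normal to $\gamma$ gives
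\[
0\le-\int_0^\ell\Ric(\gamma',\gamma')-(f\circ\gamma)'\Big|_0^\ell=-\int_0^\ell\Ric_f(\gamma',\gamma')<0,
\]
which is impossible.
\qed

\end{document}
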